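\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cof}{\mathsf C}
\newcommand{\trc}{\mathsf t}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\dv}{div}
\begin{document}

\title{\sc Well-posedness of a fluid-poroviscoelastic structure interaction problem with nonlinear geometric coupling, without regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the two-dimensional interaction between a Navier-Stokes fluid and a poroviscoelastic Biot medium across a moving permeable plate. Kuan, \v{C}ani\'c and Muha constructed weak solutions after mollifying the Biot geometry, and proved their convergence under the assumption that the original problem has a smooth solution. We remove both the mollification and the assumption. For finite-energy data whose Biot displacement and velocity lie in $W^{2,q}\times L^q$ for some $q>2$, the original problem has a unique weak solution. It exists until the Jacobian of the Lagrangian map degenerates or the plate reaches the boundary. The regularized solutions converge to it, with a rate, throughout its life span. The condition $q>2$ is sharp: for a generic Biot velocity in $L^2$ there is no weak solution, and the life spans of the regularized solutions tend to zero.
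\end{abstract}

\section{Introduction and motivation}

This paper concerns an incompressible viscous fluid lying next to a poroviscoelastic layer of the same dimension. The fluid obeys the Navier-Stokes equations and the layer obeys the Biot equations. Between them is a thin elastic plate through which the fluid passes freely, and both domains move with the solution. Kuan, \v{C}ani\'c and Muha \cite{KCM} proposed this fluid-poroelastic structure interaction (FPSI) model with arterial walls and bioartificial organs in mind. We keep their two-dimensional setting unchanged.

The obstacle to an existence theory is that Darcy's law is posed on the deformed Biot domain. Its coefficients involve the deformation gradient $F$ and its inverse, while the energy controls $F$ only in $L^2$. In \cite{KCM} the displacement is therefore mollified at a scale $\delta$ in the affected terms. The resulting problem has a weak solution for a time that may depend on $\delta$. If the original problem has a smooth solution, the regularized solutions converge to it. Without that hypothesis the limit $\delta\to0$ was left open, since it requires estimates beyond the energy \cite[Section 5]{KCM}.

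We prove such estimates and use them in three steps.
\begin{enumerate}
\item We bound the Biot displacement in $W^{2,q}$, $q>2$, uniformly in $\delta$, as long as the geometry does not degenerate. This gives a weak solution of the \textbf{original} problem.
\item We prove a stability estimate between two weak solutions, neither of which is assumed smooth. This gives \textbf{uniqueness} and \textbf{unconditional consistency}.
\item We show that both conclusions can fail at $q=2$, so that finite energy alone is not enough.
\end{enumerate}

The first step starts from the momentum balance of the Biot medium, integrated in time. It is an elliptic equation for the displacement, with Dirichlet data supplied by the plate. The energy makes its right-hand side square integrable, which just fails to bound $F$. The missing integrability comes from the pore pressure. Our estimate for the pressure depends only polynomially on $\|F\|_{L^\infty}$, and a logarithmic Sobolev inequality then excludes blow-up of $F$.

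The difficulty in the second step is that the two fluid velocities live on different domains. After transformation to one domain, their difference is forced by a time derivative that the energy does not control. We put half of that derivative on the test function.

\section{Literature review}

Weak solutions for fluids interacting with elastic plates across a moving interface go back to \cite{CDEG}, and the splitting method used in \cite{KCM} comes from \cite{MC}. Uniqueness and stability for such problems are studied in \cite{GGP,SS}, and for rigid bodies in \cite{GS}.

For fluid-Biot systems on fixed domains we mention \cite{Sho,Ces,BCMW}. Binz, Hieber and Roy \cite{BHR} recently proved strong well-posedness for a poroviscoelastic medium with a fixed interface. A different porous medium model with large deformations is treated variationally in \cite{BKS}.

Closest to this paper is \cite{KCM}. Its existence theorem was extended to three dimensions by Brandt, \v{C}ani\'c and Muha \cite{BCM}, and to direct contact without a plate in \cite{KCM2}. Both extensions concern regularized problems, and both announce consistency results conditional on a classical solution. To our knowledge, no existence or uniqueness theorem was available for the unregularized problem.

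Several of our tools are borrowed. Integrating a viscoelastic momentum balance in time is an old device, see \cite{And,Pego}. The comparison of velocities by a Piola transform is from \cite{IW,SS}, and the smoothing change of variables is from \cite{Lan}. Dividing a differential inequality by a power of the unknown is due to Foias, Guillop\'e and Temam \cite{FGT}. The logarithmic Gronwall argument is that of Brezis and Gallou\"et \cite{BG}. The Hilbert transform in time is used as in Kaplan \cite{Kap}.

\section{Description of the main problem}

The reference domains are
\[
\Omega_b=(0,L)\times(0,R),\qquad \Gamma=(0,L)\times\{0\},\qquad \Omega_f=(0,L)\times(-R,0).
\]
All material constants below are positive, except that $\beta\ge0$. In particular, the Biot medium is viscoelastic.

\subsection{The Biot equations on a moving domain}

Let $\eta$ be the displacement, $\xi=\eta_t$ the velocity and $p$ the pore pressure, all defined on $\Omega_b$. The Lagrangian map $\Phi=\mathrm{Id}+\eta$ determines
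\begin{equation}\label{geom}
F=\nabla\Phi,\qquad J=\det F,\qquad \cof=JF^{-T},\qquad A=\kappa JF^{-1}F^{-T}.
\end{equation}
In two dimensions the cofactor matrix $\cof$ is linear in $F$. Write $\sigma_e(v)=2\mu_eD(v)+\lambda_e(\dv v)I$ and $L_e=-\dv\sigma_e$, where $D$ is the symmetric gradient. Define $\sigma_v$ and $L_v$ in the same way with $\mu_v,\lambda_v$. Pulled back to $\Omega_b$, the Biot equations read
\[
\rho_b\xi_t=\dv\Sigma,\qquad \Sigma=\sigma_e(\eta)+\sigma_v(\xi)-\alpha p\,\cof,\qquad c_0p_t+\alpha\,\cof:\nabla\xi=\dv(A\nabla p).
\]

\subsection{The plate and the Navier-Stokes equations}

The plate has transverse displacement $\omega$ and velocity $\zeta=\omega_t$. The fluid fills $\Omega_f(t)=\{0<x<L,\ -R<y<\omega(t,x)\}$. With $\sigma_f=2\nu D(u)-\pi I$, the equations are
\[
\rho_p\zeta_t+\partial_x^4\omega=e_y\cdot(\Sigma e_y-\sigma_fn)\ \text{ on }\Gamma,\qquad u_t+u\cdot\nabla u=\dv\sigma_f,\quad \dv u=0\ \text{ in }\Omega_f(t).
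\]
Here $n=(-\omega_x,1)$ and $\tau=(1,\omega_x)$ are not normalized. Traces on the moving interface are regarded as functions on $\Gamma$ and integrated with respect to $dx$.

\subsection{The coupling, boundary and initial conditions}

On $\Gamma$ we impose $\eta=\omega e_y$ and the mass balance $u\cdot n-\zeta=-e_y\cdot A\nabla p$. The pressure balance and the Beavers-Joseph-Saffman law combine into
\[
\sigma_fn=\trc:=\big(\tfrac12|u|^2-p\big)n+\beta|\tau|^{-1}\big((\zeta e_y-u)\cdot\tau\big)\tau .
\]
The plate is clamped. The functions $u,\eta,p$ vanish on the rest of the boundary, which we call the walls. The initial data are $(u_0,\omega_0,\zeta_0,\eta_0,\xi_0,p_0)$.

\subsection{Preview of the main results}

Theorem \ref{T1} states that this problem is uniquely solvable until its geometry degenerates. Theorem \ref{T2} states that the regularized solutions of \cite{KCM} converge to the solution. Theorem \ref{T3} shows that the hypothesis on the data is sharp and that degeneration does occur.

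\section{Definition of a weak solution and statement of the results}

We write $\|\cdot\|_r$ for spatial $L^r$ norms, $(\cdot,\cdot)$ for the $L^2$ product, and $L^aY$ for $L^a(0,T;Y)$. Let $V_p$ and $V_d$ consist of the scalar and vector $H^1(\Omega_b)$ functions that vanish on the walls, with $v\cdot e_x=0$ on $\Gamma$ for $v\in V_d$. Let $V$, $V_f(t)$ and $V_Q$ consist of the divergence-free $H^1$ fields on $\Omega_f$, $\Omega_f(t)$ and $Q=(0,L)\times(-R,R)$ that vanish for $x=0$, $x=L$ and $y=-R$.

\subsection{Mappings between reference and physical domains}\label{maps}

\textbf{The regularized Lagrangian map.} Following \cite{KCM}, extend $v\in V_d$ oddly across the three walls, and by $2v(x,0)-v(x,-y)$ for $y<0$. For $0<\delta<\min(L,R)$, let $S_\delta v$ be the convolution of this extension with a smooth nonnegative radial mollifier supported in the ball of radius $\delta$. Put $S_0v=v$. Then, uniformly in $\delta$,
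\begin{equation}\label{S}
\|\nabla S_\delta v\|_r\le C\|\nabla v\|_r\quad(2\le r\le\infty),\qquad \|\nabla(S_\delta v-v)\|_\infty\le C\delta^{1-2/q}\|v\|_{W^{2,q}}\quad(2<q<\infty).
\end{equation}
Indeed, for $y<0$ the extension differs from the even one by $2(v(x,0)-v(x,-y))$. On $\{-\delta<y<0\}$ this difference has $L^r$ norm at most $C\delta\|\partial_yv\|_r$, and the gradient of the mollifier has $L^1$ norm $C/\delta$. This gives the first bound. The second holds because the extension preserves $C^{1,1-2/q}$.

From now on $\Phi=\mathrm{Id}+S_\delta\eta$ in \eqref{geom}, and we measure nondegeneracy by
\[
d(t)=\min\big\{\operatorname*{ess\,inf}_{\Omega_b}J(t),\ R-\|\omega(t)\|_\infty\big\}.
\]
The field $S_\delta\eta$ vanishes on the walls and equals $\varpi e_y$ on $\Gamma$, where $\varpi$ is a mollification of the odd extension of $\omega$. For $\omega\in H_0^2(\Gamma)$ it follows that
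\begin{equation}\label{varpi}
\|\varpi\|_\infty\le\|\omega\|_\infty,\qquad \|\varpi\|_{H^2}\le C\|\omega\|_{H^2},\qquad |\varpi_x(0)|+|\varpi_x(L)|\le C\delta^{1/2}\|\omega\|_{H^2}.
\end{equation}
If $d(t)>0$, then $\Phi$ agrees on $\partial\Omega_b$ with the homeomorphism $\Xi(x,y)=(x,y+(1-y/R)\varpi(x))$. If also $F$ is bounded, Ball's invertibility theorem \cite[Theorem 2]{Ball} shows that $\Phi$ is bi-Lipschitz onto $\Xi(\Omega_b)$. The divergence theorem on that domain gives
\begin{equation}\label{piola}
\int_{\Omega_b}\big(\chi\,\cof:\nabla\psi+\cof\nabla\chi\cdot\psi\big)=-\int_\Gamma\chi\,\psi\cdot e_y,\qquad \chi\in V_p,\ \psi\in V_d .
\end{equation}

\textbf{The ALE map.} Extend $\omega$ by zero, fix a nonnegative $\varrho\in C_c^\infty(\R)$ of integral one, and put
\[
\Psi(x,y)=(x,y+\theta(x,y)),\qquad \theta(x,y)=\Big(1+\frac yR\Big)\int_\R\omega(x+\epsilon_0yz)\varrho(z)\,dz,\qquad (x,y)\in Q.
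\]
Its Jacobian satisfies $j=1+\theta_y\ge d(t)/R-C\epsilon_0\|\omega_x\|_\infty$. We choose $\epsilon_0$ so that $j\ge d(t)/(2R)$, and use the same $\epsilon_0$ for solutions that are being compared. Then $\Psi$ maps $\Omega_f$ diffeomorphically onto $\Omega_f(t)$. By Plancherel's theorem and interpolation, $\omega\mapsto\theta$ is bounded from $H^s(\R)$ to $H^{s+1/2}(Q)$ for $s\ge0$. Since $\zeta e_y$ is the trace of $\xi\in V_d$, we get
\begin{gather}
\|\theta\|_{W^{2,4}}\le C\|\omega\|_{H^2},\qquad \|\theta_t\|_4\le C\|\zeta\|_2,\qquad \|\theta_t\|_{H^1}\le C\|\xi\|_{H^1},\label{theta}\\
\|\nabla\theta(t)-\nabla\theta(s)\|_\infty\le C\|\omega_x(t)-\omega_x(s)\|_\infty\le C|t-s|^{1/4}\|\zeta\|_{L^\infty L^2}^{1/4}\|\omega\|_{L^\infty H^2}^{3/4}.\label{holder}
\end{gather}
We represent $u\in V_f(t)$ by its Piola transform $w\in V$:
\[
u\circ\Psi=Pw,\qquad P=j^{-1}\nabla\Psi,\qquad G=jP^TP.
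\]
Thus $\int_{\Omega_f(t)}|u|^2=(Gw,w)$. By \eqref{theta}, multiplication by $P^{\pm1}$ is bounded on $H^1$.

\subsection{Weak solution}

The data have \emph{finite energy} if $u_0$ is in the $L^2$ closure of $V_f(0)$, the functions $\zeta_0,\xi_0,p_0$ are in $L^2$, $\omega_0\in H_0^2(\Gamma)$, and $\eta_0\in V_d$ has trace $\omega_0e_y$.

\begin{definition}\label{def}
Let $\delta\ge0$. A \emph{weak solution} on $[0,T]$ consists of
\begin{gather*}
u\in L^\infty L^2(\Omega_f(t))\cap L^2V_f(t),\qquad \omega\in L^\infty H_0^2\cap W^{1,\infty}L^2,\\
\eta\in H^1V_d\cap W^{1,\infty}L^2,\qquad p\in L^\infty L^2\cap L^2V_p,
\end{gather*}
such that $\eta=\omega e_y$ on $\Gamma$, $\eta(0)=\eta_0$, $F$ is bounded, $\inf_{[0,T]}d>0$, and
\begin{align}
&\int_0^T\!\!\int_{\Omega_f(t)}\Big[-u\cdot v_t+\tfrac12(u\cdot\nabla u)\cdot v-\tfrac12(u\cdot\nabla v)\cdot u+2\nu D(u):D(v)\Big]\notag\\
&\hspace{3cm}+\int_0^T\!\!\int_\Gamma\big[(\tfrac12u\cdot n-\zeta)u-\trc\big]\cdot v=(u_0,v(0)),\label{WF}\\
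&\int_0^T\!\!\int_{\Omega_b}\big[-\rho_b\xi\cdot\psi_t+\Sigma:\nabla\psi\big]+\int_0^T\!\!\int_\Gamma\big[-\rho_p\zeta\varphi_t+\omega_{xx}\varphi_{xx}+\varphi\,\trc\cdot e_y\big]\notag\\
&\hspace{3cm}=\rho_b(\xi_0,\psi(0))+\rho_p(\zeta_0,\varphi(0)),\label{WS}\\
&\int_0^T\!\!\int_{\Omega_b}\big[-c_0p\chi_t+A\nabla p\cdot\nabla\chi+\alpha\chi\,\cof:\nabla\xi\big]-\int_0^T\!\!\int_\Gamma(u\cdot n-\zeta)\chi=c_0(p_0,\chi(0))\label{WP}
\end{align}
for all $(v,\varphi,\psi,\chi)\in C^1_c([0,T);V_Q\times H_0^2\times V_d\times V_p)$ with $\psi=\varphi e_y$ on $\Gamma$.
\end{definition}

By \eqref{piola}, the sum of these identities is the weak formulation of \cite{KCM}: the original one if $\delta=0$ and the regularized one if $\delta>0$. For $\delta=0$, the conditions on $F$ and $d$ say that the Lagrangian map is bi-Lipschitz and orientation preserving, and that the plate stays away from the top and bottom.

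\subsection{Statement of the main results}

The exponent $q_*\in(2,5/2]$ is fixed in Lemma \ref{lame}. Assuming $q\le q_*$ loses no generality.

\begin{theorem}[Existence and uniqueness]\label{T1}
Let $\delta=0$ and $2<q\le q_*$. Consider finite-energy data with $\eta_0\in W^{2,q}(\Omega_b)$, $\xi_0\in L^q(\Omega_b)$ and $d(0)>0$. There are $T^*\in(0,\infty]$ and functions $(u,\omega,\eta,p)$ that form the unique weak solution on $[0,T]$ for every $T<T^*$. On these intervals the energy equality \eqref{energy} holds, $\eta\in L^\infty W^{2,q}$ and $\xi\in L^\infty L^q$. Either $T^*=\infty$ or $\liminf_{t\uparrow T^*}d(t)=0$.
\end{theorem}

For two solutions, let $w,\xi,\zeta,p,\eta,\omega$ temporarily denote the differences, and put
\[
\mathcal E(T)=\sup_{[0,T]}\Big(\|(w,\xi,\zeta,p)\|_2^2+\|\eta\|_{H^2}^2+\|\omega\|_{H^2}^2\Big)+\int_0^T\|(w,\xi,p)\|_{H^1}^2 .
\]

\begin{theorem}[Unconditional consistency]\label{T2}
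In the setting of Theorem \ref{T1}, let $T<T^*$. For all small $\delta>0$ the regularized problem with the same data has exactly one weak solution on $[0,T]$. Its distance to the solution of Theorem \ref{T1} satisfies
\[
\mathcal E(T)\le C\int_0^T\!\!\int_{\Omega_b}|\nabla(S_\delta\eta-\eta)|^2\big(|\nabla p|+|\xi|\big)^2\le C\delta^{2-4/q},
\]
where $\eta,p,\xi$ belong to the solution of Theorem \ref{T1} and $C$ is independent of $\delta$.
\end{theorem}

If the solution happens to be smooth, the integral is $O(\delta^3)$ by \cite[Lemma 10.2]{KCM}. This recovers the rate of \cite{KCM}.

\begin{theorem}[Sharpness]\label{T3}
Let all the data other than $\xi_0$ be zero.
\begin{enumerate}
\item For every $\xi_0$ in a dense $G_\delta$ subset of $L^2(\Omega_b)$, the original problem has no weak solution on any interval $[0,T]$. If regularized solutions with this datum exist on $[0,T_\delta]$, then $T_\delta\to0$ as $\delta\to0$.
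\item For every $\epsilon>0$ there is $\xi_0\in C_c^\infty(\Omega_b)$ with $\|\xi_0\|_2<\epsilon$, $T^*<\epsilon$ and $\liminf_{t\uparrow T^*}\min J(t)=0$.
\end{enumerate}
\end{theorem}

\section{The energy equality}

For a time interval $I$, put $X(I)=L^2(I;H^1)\cap L^4(I;L^4)$. For the fluid we restrict $X(I)$ to $V$-valued functions, and $X(I)'$ is the dual of that space. Ladyzhenskaya's inequality and the bound $\int_\Gamma|v|^3\le C\|v\|_4^2\|v\|_{H^1}$ give
\begin{equation}\label{X}
\|v\|_{X(I)}\le C\big(\|v\|_{L^\infty(I;L^2)}+\|v\|_{L^2(I;H^1)}\big),\qquad \|v\|_{L^3(I\times\Gamma)}\le C\|v\|_{X(I)}.
\end{equation}
In particular $w,\xi,p$ and $\theta_t$ have finite $X$ norms, and $\trc\in L^{3/2}((0,T)\times\Gamma)$.

Let $\phi\in C_c^1([0,T);V)$. Extend its stream function across $\Gamma$ by an $H^2$ reflection in $y$, and cut it off for $y>R/2$. By \eqref{theta}, the field $v=(P\phi)\circ\Psi^{-1}$, extended by zero, lies in $L^\infty V_Q\cap H^1L^{4/3}(Q)$. Mollification in time shows that it is admissible in \eqref{WF}. Changing variables, with $\bar u=Pw$ and $\bar v=P\phi$, we obtain
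\begin{equation}\label{fixed}
\int_0^T\big[-(Gw,\phi_t)+a(w,\phi)+\cN(\phi)\big]=(G(0)w_0,\phi(0)).
\end{equation}
Here $a(w,\phi)=2\nu\int_{\Omega_f(t)}D(u):D(v)$ and
\begin{align*}
\cN(\phi)={}&\int_{\Omega_f}\Big[-j\bar u\cdot P_t\phi+\theta_t\bar u\cdot\partial_y\bar v+\tfrac12(w\cdot\nabla\bar u)\cdot\bar v-\tfrac12(w\cdot\nabla\bar v)\cdot\bar u\Big]\\
&+\int_\Gamma\big[(\tfrac12\bar u\cdot n-\zeta)\bar u-\trc\big]\cdot\bar v .
\end{align*}
Each volume term has one factor in $L^2L^2$ and two in $L^4L^4$, apart from bounded coefficients. Together with \eqref{X}, this gives $\cN\in X(0,T)'$.

Korn's inequality gives $a(\phi,\phi)\ge c\|\phi\|_{H^1}^2$. The constant is uniform when $\|\omega\|_{H^2}$ and $1/d$ are bounded, because the Korn constant depends continuously on $\theta\in C^1$ and these $\theta$ form a compact subset of $C^1$.

Put $g=(A\nabla p\cdot\nabla p)^{1/2}$ and
\[
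E=\tfrac12\Big[(Gw,w)+\rho_b\|\xi\|_2^2+\rho_p\|\zeta\|_2^2+c_0\|p\|_2^2+(\sigma_e(\eta),\nabla\eta)+\|\omega_{xx}\|_2^2\Big].
\]

\begin{proposition}\label{P:energy}
Every weak solution is continuous in time in the energy space and satisfies
\begin{equation}\label{energy}
E(t)+\int_0^t\Big[a(w,w)+(\sigma_v(\xi),\nabla\xi)+\|g\|_2^2+\beta\int_\Gamma|\tau|^{-1}\big((\zeta e_y-u)\cdot\tau\big)^2\Big]=E(0).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{half}, $w$ is continuous in $L^2$ and
\[
\tfrac12\tfrac{d}{dt}(Gw,w)+\tfrac12(G_tw,w)+a(w,w)+\cN(w)=0.
\]
We have $\frac12G_tw\cdot w=\frac12j_t|\bar u|^2+j\bar u\cdot P_tw$ and $j_t=\partial_y\theta_t$. An integration by parts in $y$ therefore gives
\[
\tfrac12(G_tw,w)+\cN(w)=\int_\Gamma\big[\tfrac12(u\cdot n-\zeta)|u|^2-\trc\cdot u\big].
\]
Equation \eqref{WP} gives $p_t\in L^2V_p'$, so $p$ is continuous in $L^2$ and may be used as a test function.

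Equation \eqref{WS} is a linear second-order equation for $(\eta,\omega)$ with a symmetric coercive elastic form. Its remaining terms are bounded functionals on $X(0,T)$, and $\xi\in X(0,T)$. Mollify it in time, one-sidedly near the endpoints, and test with the mollified velocity. Doing the same for the difference of two mollifications shows that they are Cauchy in the energy norm, uniformly in time. This proves continuity and justifies the test function $(\xi,\zeta)$.

When the three identities are added, the terms containing $\alpha$ cancel and the interface terms reduce to the friction term.
\end{proof}

\section{Uniform estimates}

Consider a weak solution on $[0,T]$ with
\begin{equation}\label{standing}
T\le T_1,\qquad E(0)\le E_1,\qquad d(t)\ge d_0>0.
\end{equation}
Constants $C$ may depend on $T_1,E_1,d_0$, but not on $\delta$. Let $M=2+\|F\|_{L^\infty L^\infty}$. The letter $K$ denotes any constant of the form $CM^k$, with $k$ an absolute number.

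\subsection{The pore pressure}

For fixed $t$, let $\mathcal A=-\dv(A\nabla\,\cdot)$ be the self-adjoint operator with form domain $V_p$. Put $\cL=1+\mathcal A$.

\begin{lemma}\label{elliptic}
There is $\delta_0=\delta_0(E_1,d_0)>0$ such that, for $0\le\delta\le\delta_0$,
\begin{gather}
\|\nabla\chi\|_4^2\le K\|\cL^{1/2}\chi\|_2\|\cL\chi\|_2,\label{GN}\\
\|\nabla\chi\|_{5/2}\le K\|\cL^{5/8}\chi\|_2,\qquad \|\chi\|_{L^2(\Gamma)}\le K\|\cL^{3/8}\chi\|_2 .\label{frac}
\end{gather}
\end{lemma}

\begin{proof}
Put $\|f\|_{-1,4}=\sup\{\langle f,\chi'\rangle:\chi'\in V_p,\ \|\nabla\chi'\|_{4/3}\le1\}$. We first show that
\begin{equation}\label{W14}
\|\nabla\chi\|_4\le K\|\mathcal A\chi\|_{-1,4}.
\end{equation}
The map $\Xi^{-1}\circ\Phi$ and its inverse are $K$-Lipschitz and preserve the walls. This change of variables replaces $A$ by $B=\kappa\det(\nabla\Xi)(\nabla\Xi)^{-1}(\nabla\Xi)^{-T}$. By \eqref{varpi}, $B$ is uniformly elliptic and bounded in $C^{1/2}$, independently of $M$.

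Reflect $\chi$ oddly in $x$. The problem is then posed on the cylinder $(\R/2L\mathbb Z)\times(0,R)$, with a Neumann condition at the bottom and a Dirichlet condition at the top. The off-diagonal entry $-\kappa(1-y/R)\varpi_x$ of $B$ is reflected oddly. By \eqref{varpi} its jumps are $O(\delta^{1/2})$. Hence the reflected matrix is within $C\delta^{1/2}$, in $L^\infty$, of a matrix bounded in $C^{1/2}$.

For continuous coefficients on a smooth domain, the Dirichlet and Neumann problems satisfy the $W^{1,4}$ estimate, with a constant depending on the ellipticity and the modulus of continuity \cite{AQ}. A Neumann series absorbs the perturbation when $\delta$ is small. This proves \eqref{W14}.

Given $f\in L^2$, solve $-\Delta\chi_0=f$ on $\Omega_b$ with the same mixed boundary conditions by a trigonometric series. Ladyzhenskaya's inequality gives
\[
\|f\|_{-1,4}^2\le\|\nabla\chi_0\|_4^2\le C\|f\|_{V_p'}\|f\|_2.
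\]
Taking $f=\mathcal A\chi$ proves \eqref{GN}.

Finally, let $\chi_l$ be the spectral projection of $\chi$ for $\cL$ onto $[2^l,2^{l+1})$, $l\ge0$. Then
\[
\|\nabla\chi_l\|_2\le K2^{l/2}\|\chi_l\|_2,\qquad \|\nabla\chi_l\|_4\le K2^{3l/4}\|\chi_l\|_2.
\]
Interpolation and the trace inequality give $\|\nabla\chi_l\|_{5/2}\le K2^{3l/5}\|\chi_l\|_2$ and $\|\chi_l\|_{L^2(\Gamma)}\le K2^{l/4}\|\chi_l\|_2$. Summation proves \eqref{frac}.
\end{proof}

\begin{lemma}\label{pressure}
For $0\le\delta\le\delta_0$,
\[
\|\nabla p\|_{L^{4/3}L^{5/2}}\le K,\qquad \|t^{1/2}\nabla p\|_{L^2L^{5/2}}\le Ke^{K}.
\]
\end{lemma}

\begin{proof}
Write \eqref{WP} as $c_0p_t+\cL p=f$, and put $b=1+\|w\|_{H^1}+\|\xi\|_{H^1}$. By \eqref{energy}, $\|b\|_{L^2(0,T)}\le C$. By \eqref{frac} and \eqref{S},
\begin{equation}\label{fb}
|\langle f,\chi\rangle|\le Kb\|\cL^{3/8}\chi\|_2,\qquad \|A_t\|_2\le K\|\nabla S_\delta\xi\|_2\le Kb.
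\end{equation}
Let $R_\lambda=(\lambda+\cL)^{-1}$. For $\Lambda>1$ define
\[
h(\mu)=\int_0^\Lambda\lambda^{-3/4}\frac{\mu}{\lambda+\mu}\,d\lambda,\qquad \mathsf y=(h(\cL)p,p),\qquad \mathsf z=\langle\cL p,h(\cL)p\rangle.
\]
The function $h$ is bounded, and it increases to a multiple of $\mu^{1/4}$ as $\Lambda\to\infty$.

By \eqref{GN}, $R_\lambda$ is bounded from $L^2$ to $W^{1,4}$, uniformly in $t$. The resolvent identity
\[
\big((R_\lambda(t)-R_\lambda(s))\chi,\chi\big)=-\int_{\Omega_b}(A(t)-A(s))\nabla R_\lambda(t)\chi\cdot\nabla R_\lambda(s)\chi
\]
and \eqref{fb} show that $(R_\lambda\chi,\chi)$ is absolutely continuous in time. Its derivative is $-(A_t\nabla R_\lambda\chi,\nabla R_\lambda\chi)$. Now use $\cL R_\lambda=1-\lambda R_\lambda$, and approximate $p$ in $L^2V_p\cap H^1V_p'$ by functions smooth in time. We find that $\mathsf y$ is absolutely continuous and
\[
c_0\mathsf y'+2\mathsf z=2\langle f,h(\cL)p\rangle+c_0\int_0^\Lambda\lambda^{1/4}(A_t\nabla R_\lambda p,\nabla R_\lambda p)\,d\lambda.
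\]
Since $h(\mu)\le C\mu^{1/4}$, the first term on the right is at most $Kb\,\mathsf z^{1/2}$. By \eqref{GN}, the second is at most
\[
Kb\int_0^\Lambda\lambda^{1/4}\|\cL^{1/2}R_\lambda p\|_2\|\cL R_\lambda p\|_2\,d\lambda\le Kb\,\mathsf y^{1/2}\mathsf z^{1/2}.
\]
Here we used the Cauchy-Schwarz inequality and $\lambda^{1/4}(\lambda+\mu)^{-2}\le\lambda^{-3/4}(\lambda+\mu)^{-1}$. Thus
\begin{equation}\label{ode}
c_0\mathsf y'+\mathsf z\le Kb^2(1+\mathsf y).
\end{equation}
Moreover $\mathsf y^4\le C\|p\|_2^6\|\cL^{1/2}p\|_2^2$, so $\int_0^T\mathsf y^4\le C$ by \eqref{energy}.

Dividing \eqref{ode} by $(1+\mathsf y)^2$ gives $\int_0^T\mathsf z(1+\mathsf y)^{-2}\le K$, whatever the value of $\mathsf y(0)$. Hence
\[
\int_0^T\mathsf z^{2/3}\le\Big(\int_0^T\frac{\mathsf z}{(1+\mathsf y)^2}\Big)^{2/3}\Big(\int_0^T(1+\mathsf y)^4\Big)^{1/3}\le K.
\]
Multiplying \eqref{ode} by $t$ and applying Gronwall's lemma to $t\mathsf y$ gives $\int_0^Tt\mathsf z\le Ke^K$. Let $\Lambda\to\infty$ and use \eqref{frac}.
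\end{proof}

\subsection{The Biot displacement}

Testing \eqref{WS} inside $\Omega_b$ gives
\begin{equation}\label{interior}
\rho_b\xi_t+L_v\xi+L_e\eta=f_p:=-\alpha\,\cof\nabla p,\qquad |f_p|=\alpha(J/\kappa)^{1/2}g\le C|F|\,g.
\end{equation}
The last constant depends only on $\alpha$ and $\kappa$. Integration in time yields
\begin{equation}\label{volterra}
L_v\eta(t)+\int_0^tL_e\eta=L_v\eta_0+\rho_b(\xi_0-\xi(t))+\int_0^tf_p .
\end{equation}

\begin{proposition}\label{key}
Assume \eqref{standing}, $0\le\delta\le\delta_0$, $2<q\le q_*$ and $\|\eta_0\|_{W^{2,q}}+\|\xi_0\|_q\le E_2$. Then
\[
\sup_{[0,T]}\big(\|\eta\|_{W^{2,q}}+\|\xi\|_q\big)\le C,\qquad |d(t)-d(s)|\le C|t-s|^\vartheta.
\]
Here $\vartheta=\vartheta(q)>0$, and $C$ depends on $T_1,E_1,E_2,d_0,q$ but not on $\delta$ or $M$.
\end{proposition}

\begin{proof}
Let $M(t)$ be the value of $M$ on $[0,t]$, and put $N(t)=e+\int_0^tM(s)\|g(s)\|_2\,ds$. Lemma \ref{lame} with $r=2$, applied to \eqref{volterra}, gives
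\[
\sup_{[0,t]}\|\eta\|_{H^2}\le CN(t)\le CM(t).
\]
Thus $f_p-L_e\eta$ has norm at most $CM(t)$ in $L^2(0,t;L^2)$. Lemma \ref{heat} with $k=2$ and $r=q$ gives $\sup_{[0,t]}\|\xi\|_q\le CM(t)$. By Lemma \ref{pressure},
\[
\int_0^t\|f_p\|_q\le CM(t)\int_0^t\|\nabla p\|_{5/2}\le CM(t)^k.
\]
Lemma \ref{lame} with $r=q$ now gives $\sup_{[0,t]}\|\eta\|_{W^{2,q}}\le CM(t)^k$.

We apply the Brezis-Gallou\"et-Wainger inequality \cite{BG,BW},
\[
\|f\|_\infty\le C(1+\|f\|_{H^1})\log^{1/2}(e+\|f\|_{W^{1,q}}),
\]
to $f=\nabla\eta$. With \eqref{S} it gives $M\le CN\log^{1/2}M$. This implies $M\le CN^2$, and hence $M\le CN\log^{1/2}N$. Consequently
\[
\frac{d}{dt}\log^{1/2}N=\frac{M\|g\|_2}{2N\log^{1/2}N}\le C\|g\|_2.
\]
By \eqref{energy}, $N$ is bounded, and so is $M$. This proves the first estimate.

Interpolating it with $\|\nabla\eta(t)-\nabla\eta(s)\|_2\le C|t-s|^{1/2}$ shows that $\nabla\eta$ is H\"older continuous in time with values in $L^\infty$. The second estimate follows from \eqref{S} and \eqref{holder}.
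\end{proof}

\section{Compactness arguments and passage to the limit}

\begin{lemma}\label{compact}
Consider weak solutions on a fixed interval $[0,T]$, with parameters $\delta_l$, that satisfy \eqref{standing}. Suppose that they share $\eta_0,\omega_0,p_0$ and that their initial velocities converge in $L^2$. Assume that either $\delta_l=\delta>0$ for all $l$, or $\delta_l\to\delta=0$ and $\eta_l$ is bounded in $L^\infty W^{2,q}$ with $q>2$. Then a subsequence converges, weakly-$*$ in the energy class, to a weak solution with parameter $\delta$.
\end{lemma}

\begin{proof}
By the energy bounds and the Arzel\`a-Ascoli theorem, we may assume that $\omega_l$ and $\Psi_l$ converge in $C([0,T];C^1)$ and $\eta_l$ in $C([0,T];L^2)$. In the first case $F_l$ converges uniformly because of the mollifier. In the second case $\eta_l$ converges in $C([0,T];C^1)$, and \eqref{S} gives the same conclusion. Hence $A_l$ and $\cof_l$ converge uniformly, and the limit satisfies $d\ge d_0$.

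By \eqref{fixed} and Lemma \ref{half}, $w_l$ is bounded in $H^{1/2}(0,T;L^2)\cap L^2H^1$. It is therefore precompact in $L^2H^s$ for $s<1$. Along a subsequence, $u_l\circ\Psi_l=P_lw_l$ converges weakly in $L^2H^1$, and strongly in $L^2L^4(\Omega_f)$ and $L^2L^4(\Gamma)$. For a fixed test function $v$, the compositions $v\circ\Psi_l$ and $v_t\circ\Psi_l$ converge in $C([0,T];H^1)$.

Write \eqref{WF} on $\Omega_f$. Every term of \eqref{WF}--\eqref{WP} is then a product of strongly convergent factors and at most one weakly convergent factor, so it passes to the limit.
\end{proof}

We use one existence result from the literature, \cite[Theorem 5.1 and the proof of Lemma 7.2]{KCM}. It reads as follows.
\begin{quote}
Let $\delta>0$. Suppose that finite-energy data satisfy $d(0)>0$, $u_0\in V_f(0)$, $\xi_0\in V_d$ and $\xi_0=\zeta_0e_y$ on $\Gamma$. Then a weak solution exists for a time that is bounded below in terms of $\delta$, an upper bound for $E(0)$ and a lower bound for $d(0)$.
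\end{quote}
Velocities with these properties are dense among finite-energy velocities. Also, for fixed $\delta>0$, the energy controls the modulus of continuity of $d$. By Lemma \ref{compact}, the statement therefore holds for all finite-energy data with $d(0)>0$. By Proposition \ref{P:energy}, solutions can be restarted and concatenated. Thus \emph{a regularized solution can be continued as long as $d$ stays away from zero}.

\begin{proposition}\label{local}
For data as in Theorem \ref{T1}, the original problem has a weak solution on some $[0,T_0]$. The time $T_0>0$ depends only on $q$, on upper bounds for $E(0)$, $\|\eta_0\|_{W^{2,q}}$, $\|\xi_0\|_q$, and on a lower bound for $d(0)$.
\end{proposition}

\begin{proof}
Let $d(0)\ge4d_0$ for $\delta=0$. By \eqref{S}, $d(0)\ge3d_0$ for all small $\delta>0$. Follow a regularized solution until $d=d_0$ or $t=1$, whichever comes first. By Proposition \ref{key}, this takes a time at least $T_0>0$, independent of $\delta$, and $\eta$ is uniformly bounded in $L^\infty W^{2,q}$. Apply Lemma \ref{compact}.
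\end{proof}

\section{Uniqueness and consistency}

\subsection{Gronwall's inequality}

\begin{proposition}\label{stab}
Consider two weak solutions with the same data, where $\eta_0\in H^2$, and with parameters $\delta_1,\delta_2\in[0,\delta_0]$. Suppose that the second is defined on $[0,T]$ and the first on $[0,T']$, $T'\le T$. Assume that both satisfy \eqref{standing} and $|F_i|\le M$. Put
\[
W=|\nabla p_2|+|\xi_2|,\qquad \varepsilon=\big\|\,|\nabla(S_{\delta_1}-S_{\delta_2})\eta_2|\,W\big\|_{L^2L^2}.
\]
Then $\mathcal E(T')\le C\varepsilon^2$, where $C$ depends on $T,E_1,d_0,M$.
\end{proposition}

\begin{proof}
Symbols without an index denote differences, for example $w=w_1-w_2$. For $t\le T'$ put
\begin{align*}
\cD_b(t)&=\sup_{[0,t]}\big(\|(\xi,\zeta,p)\|_2+\|\eta\|_{H^1}+\|\omega\|_{H^2}\big)+\|(\xi,p)\|_{L^2(0,t;H^1)},\\
\cR(t)&=\big\|\,|F_1-F_2|\,W\big\|_{L^2(0,t;L^2)},\qquad \cD(t)=\cD_b(t)+\cR(t)+\|w\|_{X(0,t)}.
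\end{align*}
The function $h(t)=t^{1/4}\|W(t)\|_{20/9}$ is bounded in $L^2(0,T)$. This follows from Lemma \ref{pressure}, \eqref{energy}, and $\|\nabla p_2\|_{20/9}^2\le\|\nabla p_2\|_2\|\nabla p_2\|_{5/2}$. For an interval $I$ put
\[
\Upsilon(I)=|I|^{1/4}+\|h\|_{L^2(I)}+\sum_{i=1}^2\|(w_i,\xi_i,p_i,\partial_t\theta_i)\|_{X(I)}.
\]
Fix $0\le t_0<t\le T'$, and let $\cQ=\cD(t_0)+\Upsilon((t_0,t))\,\cD(t)$. We shall prove that
\begin{equation}\label{step}
\cD(t)\le C(\varepsilon+\cQ).
\end{equation}

\textbf{Step 1: the convective and interface terms.} Put $f=\cN_2-\cN_1+(a_2-a_1)(w_2,\cdot)$. We claim that
\begin{equation}\label{nonlin}
\|f\|_{X(0,t)'}+\|\trc_1-\trc_2\|_{L^{3/2}((0,t)\times\Gamma)}+\|u_1\cdot n_1-u_2\cdot n_2-\zeta\|_{L^{3/2}((0,t)\times\Gamma)}\le C\cQ.
\end{equation}
By \eqref{theta}, $\|\theta\|_{L^\infty(0,t;W^{2,4})}+\|\theta_t\|_{X(0,t)}\le C\cD(t)$. In particular, on $I\subset(0,t)$,
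\begin{gather*}
\|(P_1-P_2)v\|_{X(I)}\le C\cD(t)\|v\|_{X(I)},\qquad \|\partial_t(P_1-P_2)\|_{L^2(I;L^2)}\le C\cD(t),\\
\|(a_2-a_1)(w_2,\cdot)\|_{X(I)'}\le C\cD(t)\|w_2\|_{X(I)}.
\end{gather*}
The remaining terms are linear or quadratic in $(w_i,P_iw_i,\partial_t\theta_i,\zeta_i,p_i)$, with coefficients that are smooth functions of $\nabla\theta_i$ or $\partial_x\omega_i$. A quadratic term is bounded by the product of the $X(I)$ norms of its two factors, as after \eqref{fixed}. Linear terms occur only on $\Gamma$, and gain a factor $|I|^{1/3}$ from \eqref{X}. Taking differences one factor at a time, we bound the contribution of $I$ by $C\Upsilon(I)\cD(\sup I)$. The choices $I=(0,t_0)$ and $I=(t_0,t)$ give \eqref{nonlin}.

\textbf{Step 2: the Biot geometry.} The difference $f_p$ of the pressure forces satisfies $\|f_p\|_{L^2(0,s;L^2)}\le C\cD(s)$. Lemmas \ref{heat} and \ref{lame} with $k=r=2$, applied to the differences of \eqref{interior} and \eqref{volterra}, give
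\[
\|\xi(s)\|_2\le Cs^{1/4}\cD(s)+C\int_0^s\|\eta\|_{H^2},\qquad \|\eta(s)\|_{H^2}\le C\sup_{[0,s]}\|\xi\|_2+Cs^{1/4}\cD(s).
\]
For the second bound we used $\|\omega(s)\|_2\le s\cD(s)$. Gronwall's lemma yields
\begin{equation}\label{H2}
\|\eta(s)\|_{H^2}\le Cs^{1/4}\cD(s).
\end{equation}
Write $F_1-F_2=\nabla S_{\delta_1}\eta+\nabla(S_{\delta_1}-S_{\delta_2})\eta_2$. By \eqref{S} and \eqref{H2},
\[
\big\|\,|\nabla S_{\delta_1}\eta|\,W\big\|_2\le C\|\nabla\eta\|_{20}\|W\|_{20/9}\le Ch(s)\cD(s).
\]
Hence $\cR(t)\le C(\varepsilon+\cQ)$.

\textbf{Step 3: the Biot medium and the plate.} As in Proposition \ref{P:energy}, test the differences of \eqref{WS} and \eqref{WP} with $(\xi,\zeta)$ and $p$. By \eqref{piola}, the terms containing $\alpha$ add up to
\[
\alpha\int_{\Omega_b}(\cof_1-\cof_2):(p_2\nabla\xi-p\nabla\xi_2)=\alpha\int_{\Omega_b}\big[(\cof_1-\cof_2)\nabla p\cdot\xi_2-(\cof_1-\cof_2)\nabla p_2\cdot\xi\big].
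\]
The only other volume error is $((A_1-A_2)\nabla p_2,\nabla p)$. After integration in time, both are at most $C\cR(t)\cD_b(t)$. The interface terms are at most $C\cQ\,\cD_b(t)$, by \eqref{nonlin} and \eqref{X}. Korn's inequality on $V_d$ and the ellipticity of $A_1$ give $\cD_b(t)\le C(\varepsilon+\cQ)$.

\textbf{Step 4: the fluid.} Put $Z=G_1-G_2$. Subtracting the two equations \eqref{fixed} gives
\begin{equation}\label{diff}
\int_0^t\big[-(G_1w+Zw_2,\phi_s)+a_1(w,\phi)\big]=\langle f,\phi\rangle,\qquad \phi\in C_c^1([0,t);V).
\end{equation}
We estimate $w$ by duality. Given $\ell\in X(0,t)'$, solve the backward problem
\[
-G_1\phi_s+a_1(\phi,\cdot)=\ell,\qquad \phi(t)=0,
\]
by Galerkin's method, where $G_1\phi_s$ means $\partial_s(G_1\phi)-(\partial_sG_1)\phi$. We have
\[
|((\partial_sG_1)\phi,\phi)|\le C\|\partial_sG_1\|_2\|\phi\|_2\|\phi\|_{H^1}.
\]
The energy estimate, Gronwall's lemma and \eqref{X} therefore give
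\[
\|\phi\|_{X(0,t)}+\|\partial_s(G_1\phi)\|_{X(0,t)'}\le C\|\ell\|_{X(0,t)'}.
\]
Extend $\phi$ by zero and $G_1$ by $G_1(t)$ for $s>t$, and then extend both evenly to $s<0$. Lemma \ref{half} gives $\|\phi\|_{H^{1/2}(\R;L^2)}\le C\|\ell\|_{X(0,t)'}$.

Since $Z(0)=0$, we may extend $Z$ continuously by zero for $s<0$ and by $Z(t)$ for $s>t$. By \eqref{theta} and \eqref{holder},
\[
\|Z_s\|_{L^2L^2}+\|Z\|_{C^{1/4}L^\infty}\le C\cD(t),\qquad \|Z\|_{L^\infty L^\infty}\le C\cD(t_0)+C(t-t_0)^{1/4}\cD(t)\le C\cQ .
\]
By Lemma \ref{half}, $w_2$ has an extension from $[0,T]$ that is bounded in $H^{1/2}(\R;L^2)\cap X(\R)$. Thus \eqref{mult} gives
\[
\|Zw_2\|_{H^{1/2}(\R;L^2)}\le C\cQ^{1/4}\cD(t)^{3/4}.
\]

Use in \eqref{diff} one-sided time mollifications of $\phi$ that vanish near $s=t$. By Lemma \ref{half}, the terms containing $w$ converge to $\langle\ell,w\rangle$. The term containing $Z$ is an integral over all of $\R$, so it is bounded by the product of the two $H^{1/2}(\R;L^2)$ norms. Taking the supremum over $\ell$ and using \eqref{nonlin}, we obtain
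\[
\|w\|_{X(0,t)}\le C\cQ+C\cQ^{1/4}\cD(t)^{3/4}.
\]
Steps 2--4 and Young's inequality prove \eqref{step}.

\textbf{Step 5: conclusion.} Each summand of $\Upsilon(I)$ is controlled by a power of the integral over $I$ of a function with bounded $L^1$ norm. We can therefore divide $[0,T']$ into a bounded number of intervals on which $C\Upsilon\le1/2$. On each of them \eqref{step} gives $\cD(t)\le2C(\varepsilon+\cD(t_0))$. Since $\cD(0)=0$, we get $\cD(T')\le C\varepsilon$.

In view of \eqref{H2}, only $\sup\|w\|_2$ remains to be estimated. The field $m=G_1w+Zw_2$ vanishes on the walls and at $t=0$. By \eqref{theta}, \eqref{nonlin} and \eqref{diff}, $\|m\|_{L^2H^1}+\|m_t\|_{X'}\le C\varepsilon$. Lemma \ref{sup} gives
\[
c\|w\|_2^2\le(G_1w,w)=(m,w)-(Zw_2,w)\le C\varepsilon\|w\|_2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Proposition \ref{stab} with $\delta_1=\delta_2=0$ gives uniqueness. Together with Proposition \ref{local}, it yields a maximal solution on some $[0,T^*)$. Propositions \ref{P:energy} and \ref{key} give the energy equality and the regularity.

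Suppose that $T^*<\infty$ and $\inf_{[0,T^*)}d>0$. Then Proposition \ref{key} bounds $\|\eta(t)\|_{W^{2,q}}+\|\xi(t)\|_q$ on $[0,T^*)$. Proposition \ref{local}, applied at a time close to $T^*$, continues the solution past $T^*$. This is a contradiction.
\end{proof}

\subsection{Bootstrap argument}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that the solution of Theorem \ref{T1} satisfies $d\ge2d_0$ on $[0,T]$. For small $\delta$, take any regularized solution and mark its quantities with the index $\delta$. Let $T'$ be the first time at which $d_\delta=d_0$, or $T'=T$ if there is no such time.

On $[0,T']$, Proposition \ref{key} bounds $\eta_\delta$ in $W^{2,q}$, and hence $F_\delta$ in $L^\infty$, uniformly in $\delta$. Proposition \ref{stab} with $\delta_1=\delta$ and $\delta_2=0$, together with \eqref{S}, gives the stated estimate on $[0,T']$. Interpolation with the $W^{2,q}$ bound shows that $\|F_\delta-F\|_\infty+\|\omega_\delta-\omega\|_\infty$ is bounded by a positive power of $\delta$ there. For small $\delta$ we therefore have $d_\delta\ge3d_0/2$ on $[0,T']$, and so $T'=T$. Uniqueness follows from Proposition \ref{stab} with $\delta_1=\delta_2=\delta$.
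\end{proof}

\section{Sharpness of the assumptions}

We prove Theorem \ref{T3}. Fix $r<2$ in the range of Lemma \ref{lame} with $r>8/5$. Define $m>8$ by $1/m=1/r-1/2$, so that $W^{2,r}\subset W^{1,m}$. With $\cB$ as in Appendix \ref{A1}, put $\Theta(t)=\cB^{-1}(1-e^{-t\cB})$. For a matrix $B$, let $\mathfrak d(B)$ be the distance from $I+B$ to the set $\{\det\ge0\}$. This function is $1$-Lipschitz.

\begin{lemma}\label{necessary}
Let all data other than $\xi_0\in L^2$ be zero. If a weak solution with parameter $\delta\ge0$ exists on $[0,T]$, $T\le1$, then
\[
\|\mathfrak d(\nabla S_\delta\Theta(t)\xi_0)\|_m\le Ct^{1/4},\qquad 0\le t\le T.
\]
The constant depends only on an upper bound for $\|\xi_0\|_2$, and not on $\delta$, $\inf d$ or $\sup|F|$.
\end{lemma}

\begin{proof}
By \eqref{interior} and \eqref{S},
\[
\|f_p\|_r\le C\|F\|_m\|g\|_2\le C(1+\|\eta\|_{W^{2,r}})\|g\|_2.
\]
Lemma \ref{lame} applied to \eqref{volterra}, the energy equality and Gronwall's lemma give $\|\eta\|_{L^\infty W^{2,r}}\le C$. Hence $f=f_p-L_e\eta$ is bounded in $L^2L^r$. Lemma \ref{heat}, with the exponents $r$ and $2$, gives $\|\xi(t)-e^{-t\cB}\xi_0\|_2\le Ct^{1/4}$. By \eqref{volterra},
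\[
L_v(\eta(t)-\Theta(t)\xi_0)=-\rho_b(\xi(t)-e^{-t\cB}\xi_0)+\int_0^tf.
\]
Since $\|\omega(t)\|_2\le Ct$, Lemma \ref{lame} yields $\|\eta(t)-\Theta(t)\xi_0\|_{W^{2,r}}\le Ct^{1/4}$. Finally $\mathfrak d(\nabla S_\delta\eta)=0$ because $J>0$, and \eqref{S} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
For $l\in\mathbb N$ let
\[
\mathcal O_l=\big\{\xi_0\in L^2:\ \|\mathfrak d(\nabla\Theta(t)\xi_0)\|_m>l\,t^{1/4}\text{ for some }0<t<1/l\big\}.
\]
This set is open, since $\Theta(t)$ is bounded from $L^2$ to $H^2$. We show that it is dense.

Given $\epsilon>0$, there is $\phi\in C_c^\infty(\R^2)^2$ with $\|\nabla^2\phi\|_2<\epsilon$ and $\nabla\phi=\operatorname{diag}(-2,0)$ near the origin. For instance, take $\phi(z)=(-2x\,c(N^{-1}\log|z|),0)$ with $z=(x,y)$. Here $c$ is smooth, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. Then $\|\nabla^2\phi\|_2^2=O(1/N)$.

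Fix $z_0\in\Omega_b$ and $\xi_1\in C_c^\infty(\Omega_b)$. For small $s>0$ put
\[
\phi_s(z)=s\,\phi((z-z_0)/s),\qquad \xi_0=\xi_1+\cB\phi_s .
\]
Then $\xi_0\in C_c^\infty(\Omega_b)$ and $\|\xi_0-\xi_1\|_2\le C\epsilon$. Moreover
\[
\|\Theta(s)\xi_0-\phi_s\|_{H^2}\le\|\Theta(s)\xi_1\|_{H^2}+\|e^{-s\cB}\phi_s\|_{H^2}\le Cs\|\xi_1\|_{H^2}+Cs^{-1}\|\phi_s\|_2=O(s).
\]
On a disc of radius comparable to $s$ we have $I+\nabla\phi_s=\operatorname{diag}(-1,1)$. Therefore
\[
\|\mathfrak d(\nabla\Theta(s)\xi_0)\|_m\ge c_\phi s^{2/m}-O(s).
\]
Since $2/m<1/4$, this exceeds $l\,s^{1/4}$ for small $s$. So $\mathcal O_l$ is dense, and by Baire's theorem so is $\bigcap_l\mathcal O_l$.

Let $\xi_0$ belong to this intersection. Lemma \ref{necessary} with $\delta=0$ excludes a weak solution of the original problem. If regularized solutions existed on a fixed $[0,T]$ along a sequence $\delta\to0$, Lemma \ref{necessary} and Fatou's lemma would give the same contradiction. This proves the first assertion.

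For the second, take $\xi_1=0$ and let $\epsilon$, and then $s$, be small. Lemma \ref{necessary} gives $T^*\le s$. The energy is small, so $\|\omega\|_\infty\le R/2$. By Theorem \ref{T1}, it is the Jacobian that degenerates.
\end{proof}

\section{Conclusions}

For a viscoelastic Biot medium in two dimensions, the moving-boundary problem of \cite{KCM} needs no regularization. It is uniquely solvable until its geometry degenerates, and the regularized solutions converge to its solution. Beyond finite energy and initial nondegeneracy, the only requirement is $(\eta_0,\xi_0)\in W^{2,q}\times L^q$ for some $q>2$. This requirement cannot be relaxed to $q=2$.

The proof uses the viscosity of the Biot medium in \eqref{volterra} and \eqref{fb}. It uses the dimension in the embedding $H^2(\Gamma)\subset C^1$ and in the logarithmic inequality. We do not treat the purely elastic case, three dimensions, or direct contact without a plate.

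\appendix
\section{Appendix}

\subsection{Estimates for the Lam\'e system}\label{A1}

Let $\cB$ be the self-adjoint Dirichlet realization of $L_v/\rho_b$ in $L^2(\Omega_b)$. On a convex polygon its domain is $H^2\cap H_0^1$ \cite{BS,BB}.

\begin{lemma}\label{lame}
There is $q_*\in(2,5/2]$ such that the following holds for $q_*/(q_*-1)\le r\le q_*$. Let $v\in L^\infty V_d$ have trace $\omega e_y$ with $\omega\in L^\infty H_0^2$. Suppose that $L_vv(t)+\int_0^tL_ev=h(t)$, or that $L_vv=h$, where $h\in L^\infty L^r$. Then
\[
\|v(t)\|_{W^{2,r}}\le C\sup_{s\le t}\big(\|h(s)\|_r+\|\omega(s)\|_{H^2}\big).
\]
If $r\le2$, the last norm may be replaced by $\|\omega(s)\|_2^{1/4}\|\omega(s)\|_{H^2}^{3/4}$. If $r\ge2$, then $e^{-t\cB}$ is a contraction on $L^r$.
\end{lemma}

\begin{proof}
By odd reflection, $\Delta:W^{2,r}\cap W_0^{1,r}\to L^r$ is an isomorphism for $1<r<\infty$. Thus $L_v\Delta^{-1}$ is bounded on all these $L^r$ and invertible on $L^2$. By Shneiberg's theorem \cite{Sh}, invertibility is an open condition along a complex interpolation scale. Hence $L_v:W^{2,r}\cap H_0^1\to L^r$ is an isomorphism for $r$ near $2$.

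Expand $\omega=\sum_{l\ge1}\omega_l\sin(l\pi x/L)$. Lift it by $c(y)\sum_l\omega_le^{-l\pi y/L}\sin(l\pi x/L)\,e_y$, where the cutoff $c$ equals $1$ near $0$ and vanishes near $R$. The lifting has norm at most $C\|\omega\|_{H^2}$ in $H^{5/2}\subset W^{2,4}$, and at most $C\|\omega\|_2^{1/4}\|\omega\|_{H^2}^{3/4}$ in $H^2$. Subtracting it leaves a Volterra equation with kernel $L_v^{-1}L_e$. This operator is bounded on both $H_0^1$ and $W^{2,r}\cap H_0^1$, so the Neumann series gives the regularity and the estimate.

Finally, for $v\in H^2\cap H_0^1$ and $r\ge2$,
\[
(L_vv,|v|^{r-2}v)\ge\big(\mu_v-C(r-2)\big)\int_{\Omega_b}|v|^{r-2}|\nabla v|^2 .
\]
This is nonnegative for $r$ near $2$, which gives the contraction property.
\end{proof}

\begin{lemma}\label{heat}
Let $1<k\le2\le r<4$. Suppose that $v\in L^2V_d\cap C([0,T];L^2)$ solves $\rho_bv_t+L_vv=f\in L^2L^k$, with trace $\zeta e_y$ on $\Gamma$. Then
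\[
\|v(t)-e^{-t\cB}v(0)\|_r\le C\int_0^t\Big[(t-s)^{\frac1r-\frac1k}\|f(s)\|_k+(t-s)^{\frac1r-\frac54}\|\zeta(s)\|_2\Big]ds .
\]
\end{lemma}

\begin{proof}
Test with $\psi(s)=e^{-(t-s)\cB}\phi$, where $\phi\in C_c^\infty(\Omega_b)$. Green's formula gives
\[
\rho_b\big(v(t)-e^{-t\cB}v(0),\phi\big)=\int_0^t\Big[(f,\psi)+\int_\Gamma\zeta\,e_y\cdot\sigma_v(\psi)e_y\Big].
\]
The spectral theorem and the Gagliardo-Nirenberg inequality give $\|e^{-t\cB}\|_{L^2\to L^a}\le Ct^{1/a-1/2}$ for $2\le a<\infty$. By duality and the semigroup property,
\[
\|\psi\|_{k'}\le C(t-s)^{\frac1r-\frac1k}\|\phi\|_{r'},\qquad
\|\nabla\psi\|_{L^2(\Gamma)}\le C\|\psi\|_{H^1}^{1/2}\|\psi\|_{H^2}^{1/2}\le C(t-s)^{\frac1r-\frac54}\|\phi\|_{r'}.\qedhere
\]
\end{proof}

\subsection{Time regularity of the fluid velocity}

\begin{lemma}\label{half}
Let $G$ be a symmetric, bounded, uniformly positive matrix field on $\R\times\Omega_f$, with $G_t\in L^2L^2$ and $G\in C^{1/4}(\R;L^\infty)$. Let $w\in X(\R)$ be $V$-valued and compactly supported in time, with $\partial_t(Gw)\in X(\R)'$. Then its time mollifications satisfy $\partial_t(Gw_\epsilon)\to\partial_t(Gw)$ in $X'$. Moreover $w\in C(\R;L^2)$ and
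\[
\tfrac{d}{dt}(Gw,w)=2\langle\partial_t(Gw),w\rangle-(G_tw,w),\qquad \|w\|_{H^{1/2}(\R;L^2)}\le C\big(\|w\|_X+\|\partial_t(Gw)\|_{X'}\big).
\]
For any matrix field $Z$ and vector field $v$,
\begin{equation}\label{mult}
\|Zv\|_{H^{1/2}(\R;L^2)}\le C\|Z_t\|_{L^2L^2}^{1/2}\|Z\|_{C^{1/4}L^\infty}^{1/4}\|Z\|_{L^\infty L^\infty}^{1/4}\|v\|_{L^4L^4}+C\|Z\|_{L^\infty L^\infty}\|v\|_{H^{1/2}(\R;L^2)}.
\end{equation}
\end{lemma}

A solution of \eqref{fixed} on $[0,T]$ is brought into this setting by reflecting $w$ and $G$ evenly at both endpoints and cutting off $w$ in time.

\begin{proof}
With $\varrho_\epsilon$ the mollifier,
\[
\partial_t\big(Gw_\epsilon-(Gw)_\epsilon\big)=G_tw_\epsilon+\int\varrho_\epsilon'(t-s)(G(t)-G(s))w(s)\,ds.
\]
Its $L^{4/3}L^{4/3}$ norm is at most $C\|G_t\|_{L^2L^2}\|w\|_{L^4L^4}$. It tends to zero when $w$ is smooth, and hence always, by density. This proves the first assertion. The chain rule holds for $w_\epsilon$ and for $w_\epsilon-w_{\epsilon'}$. The latter shows that $w_\epsilon$ is Cauchy in $C(\R;L^2)$, and the former passes to the limit.

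Let $\Delta_h$ denote the time difference with step $h$. We have
\[
\|\Delta_hZ\|_{L^4L^4}^2\le\|\Delta_hZ\|_{L^2L^2}\|\Delta_hZ\|_{L^\infty L^\infty}\le C|h|^{9/8}\|Z_t\|_{L^2L^2}\|Z\|_{C^{1/4}L^\infty}^{1/2}\|Z\|_{L^\infty L^\infty}^{1/2},
\]
which is integrable against $h^{-2}dh$ on $|h|<1$. Since $\Delta_h(Zv)=Z(\cdot+h)\Delta_hv+(\Delta_hZ)v$, this gives \eqref{mult}.

Let $\mathcal H$ be the Hilbert transform in time, with symbol $i\operatorname{sgn}$. It is bounded on $X(\R)$. By Plancherel's theorem,
\[
\iint\big(\Delta_h(Gw_\epsilon),\Delta_hw_\epsilon\big)\frac{dt\,dh}{h^2}=2\pi\langle\partial_t(Gw_\epsilon),\mathcal Hw_\epsilon\rangle\le C\|\partial_t(Gw_\epsilon)\|_{X'}\|w_\epsilon\|_X.
\]
By the positivity of $G$ and the preceding bound for $\Delta_hG$, the left side is at least $c\|w_\epsilon\|_{H^{1/2}(\R;L^2)}^2-C\|w_\epsilon\|_X^2$. Let $\epsilon\to0$.
\end{proof}

\begin{lemma}\label{sup}
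Let the field $m\in C([0,T];L^2(\Omega_f))\cap L^2H^1$ vanish on the walls, with $m(0)=0$ and $m_t\in X(0,T)'$. Then
\[
|(m(t),\phi)|\le C\big(\|m\|_{L^2H^1}+\|m_t\|_{X'}\big)\|\phi\|_2,\qquad \phi\in V,\ 0\le t\le T.
\]
\end{lemma}

\begin{proof}
Let $\mathbb H=\{y<0\}$. Let $c$ be smooth, equal to $1$ near $0$ and to $0$ beyond $\frac12\min(L,R)$. For $\chi$ on $\mathbb H$ define $\Pi\chi=\Pi_x\Pi_y\chi$ on $\Omega_f$, where, in one variable at a time,
\begin{align*}
\Pi_x\chi(x)&=\chi(x)-c(x)[3\chi(-x)-2\chi(-2x)]-c(L-x)[3\chi(2L-x)-2\chi(3L-2x)],\\
\Pi_y\chi(y)&=\chi(y)-c(y+R)[3\chi(-2R-y)-2\chi(-3R-2y)].
\end{align*}
The function $\Pi\chi$ and its gradient vanish on the walls. Hence $\nabla^\perp\Pi$ is bounded from $H^2(\mathbb H)$ to $V$ and from $H^1(\mathbb H)$ to $L^2$. Also $\Pi\chi=\chi$ if $\chi$ is supported in $\overline{\Omega_f}$.

Define $\mathcal Tm\in H^1(\mathbb H)$ by $(\mathcal Tm,\chi)_{H^1(\mathbb H)}=(m,\nabla^\perp\Pi\chi)$. Every $\phi\in V$ has a stream function that vanishes on the walls. Taking its extension by zero as $\chi$ gives
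\[
|(m,\phi)|\le C\|\mathcal Tm\|_{H^1}\|\phi\|_2.
\]
Changing variables in each term of $\Pi$, we can write $(m,\nabla^\perp\Pi\chi)=\int_{\mathbb H}(m_1\cdot\nabla\chi+m_0\chi)$. Because $m$ vanishes on the walls, $\|m_1\|_{H^1(\mathbb H)}+\|m_0\|_{L^2(\mathbb H)}\le C\|m\|_{H^1}$. Regularity for the Neumann problem in a half-plane gives $\|\mathcal Tm\|_{H^2}\le C\|m\|_{H^1}$.

Thus $\nabla^\perp\Pi\mathcal Tm\in X(0,T)$. Mollifying in time and using \eqref{X}, we obtain
\[
\|\mathcal Tm(t)\|_{H^1}^2=2\int_0^t\langle m_t,\nabla^\perp\Pi\mathcal Tm\rangle\le C\|m_t\|_{X'}\big(\|\mathcal Tm\|_{L^\infty H^1}+\|m\|_{L^2H^1}\big).
\]
Take the supremum over $t$ and apply Young's inequality.
\end{proof}

\end{document}
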